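\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\prank}{\textup{Perturbed-Ranking}}
\newcommand{\pbalance}{\textup{Perturbed-Balance}}
\newcommand{\opt}{\textup{OPT}}
\newcommand{\alg}{\textup{ALG}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof that the Optimal Perturbation Function\\ of Ranking and Balance is Unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ranking and Balance handle vertex weights by discounting them with a perturbation function. Liang, Tang, Xu, Zhang, and Zhou (ESA 2023) proved that, up to scaling, only $f(x)=1-e^{x-1}$ makes either algorithm $(1-1/e)$-competitive. They analyze Balance on an instance built from upper triangular graphs, and carry the result over to Ranking by a stability analysis.

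We give a short proof that treats both algorithms at once and needs neither ingredient. It uses one recursive construction, in which every arrival strictly prefers one group of its neighbors to the other. The only probabilistic tool is the weak law of large numbers, and ties may be broken arbitrarily. As an application, we improve their upper bounds for Ranking on AdWords, from $0.624$ to $0.619$ for the canonical function and from $1-1/e-0.0003$ to $0.631$ for every function, with no numerical integration.
\end{abstract}

\section{Introduction}

The optimal competitive ratio for online bipartite matching is $1-1/e$. It is attained by the randomized Ranking algorithm of Karp, Vazirani, and Vazirani~\cite{KVV} and, for fractional matchings, by the deterministic Balance algorithm of Kalyanasundaram and Pruhs~\cite{KP}.

\subparagraph*{Vertex-weighted.}
When each offline vertex $u$ has a weight $w_u$, both algorithms become greedy rules for a perturbed weight $w_uf(\cdot)$. \prank{} evaluates $f$ at a random rank of $u$, and \pbalance{} evaluates it at the matched portion of $u$. With the canonical function $f(x)=1-e^{x-1}$, the former is $(1-1/e)$-competitive by Aggarwal et al.~\cite{AGKM}, and the latter by Mehta et al.~\cite{MSVV}. The main theorem of Liang et al.~\cite{LTXZZ} is the converse. We give a simpler proof of it.

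\begin{tcolorbox}
\begin{restatable}{theorem}{thmunique}\label{thm:unique}
If \prank{} or \pbalance{} with a perturbation function $f$ is $(1-1/e)$-competitive for vertex-weighted online bipartite matching, then there is an $M>0$ such that $f(x)=M(1-e^{x-1})$ for all $x\in[0,1]$.
\end{restatable}
\end{tcolorbox}

The proof in \cite{LTXZZ}, the only earlier one we know of, has two parts. The first follows \pbalance{} through an instance whose opening and closing stages are upper triangular graphs. The second, longer part shows that the competitive ratio of \prank{} is at most that of \pbalance{}. It proves a concentration bound for order statistics, introduces a class of approximate Balance algorithms, and controls how their errors grow from one arrival to the next.

In our instances there is no such error to control. Each arrival sees at most two groups of offline vertices and strictly prefers one of them. With high probability, the two algorithms therefore match \emph{exactly} the same amount in each group. Nor do we need to identify a worst instance. We describe one operation that builds a gadget from copies of another, and observe that its output cannot be stronger than the supremum over all gadgets. This gives an integral inequality for $f$, and the exponential function comes from solving it.

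Three ideas are taken from \cite{LTXZZ}: offering each arrival a decoy whose weight follows $f$, replacing vertices by many copies, and finishing with a pointwise lower bound on $f$ against an upper bound on its integral. The recursion and the supremum argument replace the rest.

\subparagraph*{AdWords with Unknown Budgets.}
\prank{} also applies to AdWords, where it needs no advance knowledge of the budgets~\cite{Vaz,Udw21}. Liang et al.\ bounded its competitive ratio there by $0.624$ for the canonical function and, with the help of numerical integration, by $1-1/e-0.0003\approx0.6318$ for every function. Changing the bids in their instance lets us improve both bounds by a single calculation. This application is not used in the proof of Theorem~\ref{thm:unique}.

\begin{tcolorbox}
\begin{restatable}{theorem}{thmadwords}\label{thm:adwords}
For fractional AdWords, \prank{} has competitive ratio less than $0.631$ with every perturbation function, and less than $0.619$ with $f(x)=1-e^{x-1}$.
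\end{restatable}
\end{tcolorbox}

\subsection{Related Work}

Devanur, Jain, and Kleinberg~\cite{DJK} analyzed Ranking and Balance by a common primal-dual argument. The inequalities in our Lemma~\ref{lem:key} are the ones their analysis asks of the gain-sharing function $1-\lambda f$; we show that they are necessary. Results in a similar spirit are known for online allocation with production costs. There, Huang and Kim~\cite{HK} and Tan et al.~\cite{TSLWT} showed that a competitive algorithm exists only if a differential condition on prices has a solution. Our lemma instead constrains the particular function that the algorithm uses.

The behavior of Ranking on the upper triangular graph was determined in \cite{KVV}. Montanari et al.~\cite{MMMP} recently gave a short derivation through a Markov chain and the differential equation method. We avoid this graph altogether.

For AdWords with unknown budgets, Udwani~\cite{Udw21} proved that \prank{} is $0.522$-competitive with a suitable function of the form $1-e^{\beta(x-1)}$, and that no function of this form exceeds $0.624$. He later transferred the general upper bound of \cite{LTXZZ} to matching with stochastic rewards~\cite{Udw26}.

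\section{Preliminaries}

An algorithm is $\Gamma$-competitive if $\mathbb{E}[\alg]\ge\Gamma\cdot\opt$ on every instance, where $\alg$ is its gain and $\opt$ is the offline optimum.

\begin{definition}[Perturbation Function]
We call $f:[0,1]\to[0,1]$ a perturbation function if it is non-increasing, right continuous, and not identically zero.\footnote{The zero function is trivially a multiple of the canonical one, and it leaves every decision to tie-breaking.} We write $F(x)=\int_0^xf(t)\dd t$, and note that $F(1)>0$.
\end{definition}

\subsection{Vertex-weighted}

An instance $G$ is a finite bipartite graph with weights $w_u>0$ on its offline vertices and an arrival order on its online vertices. Matching $u$ gains $w_u$, and $w(G)$ denotes the total offline weight.

\begin{definition}[\prank{} and \pbalance{}]
\prank{} draws independent uniform ranks $y_u\in[0,1]$, and gives each arrival the unmatched neighbor that maximizes $w_uf(y_u)$. \pbalance{} assigns each arrival continuously to the neighbors that maximize $w_uf(x_u)$ among those whose matched portion $x_u$ is below $1$. Ties are broken arbitrarily.
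\end{definition}

The two algorithms have a common description. Every offline vertex holds one unit of \emph{supply}, and every piece of supply has a \emph{rank}. In \prank{}, the whole unit at $u$ has rank $y_u$. In \pbalance{}, the unit is spread uniformly over the ranks in $[0,1]$, and the ranks below $x_u$ are the part already used. The \emph{value} of a piece of rank $y$ at $u$ is $w_uf(y)$. In both algorithms:
\begin{quote}
Each arrival takes one unit of supply from its neighbors, or all that is left, highest value first. It gains $w_u$ per unit taken from $u$.
\end{quote}

\subsection{AdWords}

In fractional AdWords, each offline vertex has a budget $B_u$ and each edge has a bid $w_{uv}$. An arrival $v$ is split into amounts $x_{uv}\ge0$ with $\sum_ux_{uv}\le1$, and $u$ yields $\min\{B_u,\sum_vw_{uv}x_{uv}\}$. \prank{} assigns $v$ continuously to a neighbor that maximizes $w_{uv}f(y_u)$ among those with budget left. When $w_{uv}=B_u=w_u$ on all edges, it follows the description above, so Section~\ref{sec:vw} applies to it as well.

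\section{Vertex-Weighted}\label{sec:vw}

Fix a perturbation function $f$ and either of the two algorithms. Everything we need to know about the algorithm is in the following lemma, which is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
If the algorithm is $\Gamma$-competitive with $\Gamma>0$, then there is a $\lambda>0$ such that
\begin{align}
\lambda F(1)&\le1-\Gamma,\label{eq:total}\\
\lambda f(x)&\ge\Gamma-x+\lambda F(x),\qquad\forall x\in[0,1).\label{eq:point}
\end{align}
\end{lemma}

\begin{corollary}\label{cor:squeeze}
In the setting of Lemma~\ref{lem:key}, let $g(x)=1-(1-\Gamma)e^x$. Then
\[
\lambda f\ge g\ \text{ on }[0,1),\qquad\text{and}\qquad\int_0^1(\lambda f-g)\dd x\le e(1-\Gamma)-1.
\]
\end{corollary}
\begin{proof}
Let $h=\lambda f-g$ and $H(x)=\int_0^xh(t)\dd t$. Subtracting the identity $g(x)=\Gamma-x+\int_0^xg(t)\dd t$ from \eqref{eq:point} gives $h\ge H$. Hence $e^{-x}H(x)=\int_0^xe^{-t}(h(t)-H(t))\dd t\ge0$, and so $h\ge H\ge0$. The second claim follows from \eqref{eq:total}, since $\int_0^1g\dd x=1-(1-\Gamma)(e-1)$.
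\end{proof}

\thmunique*
\begin{proof}
Take $\Gamma=1-1/e$ in Corollary~\ref{cor:squeeze}. The function $\lambda f(x)-(1-e^{x-1})$ is non-negative and right continuous on $[0,1)$, and its integral is at most $0$. It therefore vanishes on $[0,1)$. Since $f$ is non-negative and non-increasing, this also forces $f(1)=0$. The theorem holds with $M=1/\lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

For an instance $G$, let $G^N$ be obtained by replacing every vertex with $N$ copies and every edge with a complete bipartite graph. Copies keep their weights, and the copies of an online vertex arrive consecutively. We write $P^N$ for the copies of a vertex set $P$. A statement holds \emph{with high probability} (w.h.p.) if, with probability tending to $1$ as $N\to\infty$, the ranks make it true for every way of breaking ties.

\begin{definition}[Gadget]
A gadget of \emph{price} $p>0$ and \emph{strength} $\mu\in\mathbb{R}$ is an instance $G$ with a non-empty set $P$ of offline vertices such that:
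\begin{itemize}
\item[(i)] some matching of $G$ covers all offline vertices outside $P$;
\item[(ii)] w.h.p., the algorithm on $G^N$ gains at most $N\bigl(\Gamma w(G)-\mu p|P|\bigr)$, and all supply that it leaves in $P^N$ has value less than $p$.
\end{itemize}
\end{definition}

To see the purpose of a gadget, suppose that $|P|$ later arrivals are adjacent to $P$ but find supply of value at least $p$ elsewhere. The algorithm then ignores $P$, while the optimum can collect all of $w(G)$. Inside the gadget, the algorithm misses its target by $\mu p$ for each of these arrivals.

A single offline vertex of weight $1$, with no arrivals, is a gadget of price $2$ and strength $\Gamma/2$. Rescaling the weights of a gadget gives it any price we like, at the same strength. We define
\[
\lambda=\sup\{\mu:\text{there is a gadget of strength }\mu\}\in(0,\infty].
\]

Fix a gadget $(G,P)$ of strength $\mu$ and integers $1\le k<m$. Put
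\[
p_i=f\Bigl(\frac{i+1}{m}\Bigr)\quad(1\le i\le k),\qquad S=\frac1m\sum_{i=1}^kp_i.
\]
We build an instance $G'$ from the following disjoint parts:
\begin{itemize}
\item a set $Q$ of $m|P|$ offline vertices of weight $1$;
\item for each $i\le k$, a copy $(G_i,P_i)$ of the gadget, rescaled to price $p_i$ (empty if $p_i=0$);
\item for each $i\le k$, a batch $V_i$ of $|P|$ online vertices, each adjacent to all of $Q\cup P_i$.
\end{itemize}
The online vertices arrive in the order $G_1\to\cdots\to G_k\to V_1\to\cdots\to V_k$. Since $P_i$ can be matched into $V_i$, the pair $(G',Q)$ satisfies (i). We now run the algorithm on $(G')^N$.

\subparagraph*{First stage ($G_1,\dots,G_k$).}
The copies do not interact, so w.h.p.\ each of the non-empty ones behaves as in (ii). As $\sum_ip_i|P|=S|Q|$, the gain in this stage is at most
\[
N\bigl(\Gamma(w(G')-|Q|)-\mu S|Q|\bigr).
\]

\subparagraph*{Second stage ($V_1,\dots,V_k$).}
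Measure the supply of $Q^N$ as a fraction of its total, so that each batch demands $1/m$. W.h.p., for every $j\in\{0,\dots,m\}$,
\begin{equation}\label{eq:lln}
\text{the fraction with rank at most }\tfrac jm\text{ lies between }\tfrac{j-1}m\text{ and }\tfrac{j+1}m.
\end{equation}
For \pbalance{} this fraction is exactly $j/m$, and for \prank{} the claim is the weak law of large numbers.

While batch $i$ is being served, less than $i/m$ has been taken. By \eqref{eq:lln} with $j=i+1$, some supply of rank at most $(i+1)/m$ remains in $Q^N$. Its value is at least $p_i$, which strictly exceeds every value left in $P_i^N$. Hence \emph{every batch is matched entirely to $Q^N$}, and the batches take its most valuable $k/m$ fraction. The two stages together gain at most
\begin{equation}\label{eq:gain}
N\Bigl(\Gamma w(G')-\bigl(\Gamma-\tfrac km+\mu S\bigr)|Q|\Bigr).
\end{equation}

By \eqref{eq:lln} with $j=k-1$, at most a $k/m$ fraction had value above $f(\frac{k-1}m)$, so no such supply remains. Thus for every $p>f(\frac{k-1}m)$, the pair $(G',Q)$ is a gadget of price $p$ and strength $(\Gamma-\frac km+\mu S)/p$. By the definition of $\lambda$,
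\begin{equation}\label{eq:recurse}
\lambda p\ge\Gamma-\tfrac km+\mu S,\qquad\forall p>f\bigl(\tfrac{k-1}m\bigr).
\end{equation}

\subparagraph*{Closing the instance.}
To use the competitive ratio, append to $G'$ another $|Q|$ arrivals whose neighborhood is $Q$. After taking $N$ copies of each vertex, we have $\opt=Nw(G')$. The algorithm gains at most $(1-\frac km)N|Q|$ on top of \eqref{eq:gain}. The unlikely outcomes contribute $o(N)$, because $\alg\le\opt$ always. Therefore
\[
\Gamma\cdot\opt\le\mathbb{E}[\alg]\le\Gamma\cdot\opt+N|Q|(1-\Gamma-\mu S)+o(N),
\]
and letting $N\to\infty$ gives
\begin{equation}\label{eq:close}
\mu S\le1-\Gamma.
\end{equation}

\subparagraph*{Taking limits.}
The function $f$ is monotone, hence Riemann integrable, so $S\to F(x)$ whenever $m\to\infty$ and $k/m\to x$. With $k=m-1$, inequality \eqref{eq:close} yields $\mu F(1)\le1-\Gamma$ for every gadget. Hence $\lambda$ is finite and \eqref{eq:total} holds.

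For $x\in[0,1)$, take $k=\lceil xm\rceil+1$. Then $k<m$ for large $m$, and $f(\frac{k-1}m)\le f(x)$. So \eqref{eq:recurse} yields $\lambda p\ge\Gamma-x+\mu F(x)$ for all $p>f(x)$. Letting $p\to f(x)$ and taking the supremum over $\mu$ proves \eqref{eq:point}.\qed

\section{AdWords with Unknown Budgets}

\thmadwords*

Both bounds come from the next lemma. Its graph is the one in \cite[Section~4]{LTXZZ}. The bids there are defined from $f$, so steep drops of $f$ need separate treatment. We define them from a smooth lower bound on $f$. Scaling $f$ does not change the algorithm, so here we allow values above $1$. We write $t^+=\max\{t,0\}$.

\begin{lemma}\label{lem:adwords}
Let $0<c\le a\le1-1/e$ and $g(x)=1-(1-a)e^x$. Suppose that $f\ge g$ on $[0,1)$ and $\int_0^1(f-g)\dd x\le\eta$. Then the competitive ratio of \prank{} for fractional AdWords is at most
\[
\left(c+\frac{a^2}{(1-a)c}\left(\frac{(a-c)^2}{2(1-a)}+\eta\right)\right)\bigg/\left(c+\int_0^1g\dd x\right).
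\]
\end{lemma}
\begin{proof}
Note that $g(0)=a$, $g(1)\le0$, and $g'\le-(1-a)$ on $[0,\infty)$. Fix a small $\delta>0$, let $n$ be large, and put $t_i=i/n+\delta$. The offline side consists of a set $Q$ of $n$ vertices with budget $1$, and a vertex $z$ whose budget is too large to be exhausted. The arrivals are as follows:
\begin{itemize}
\item for $i=1,2,\dots$ as long as $g(t_i)>0$, a vertex $v_i$ with bid $1$ on each vertex of $Q$ and bid $g(t_i)/c$ on $z$;
\item then $n$ vertices with bid $1$ on each vertex of $Q$ and no other edges.
\end{itemize}
Giving every $v_i$ to $z$ and the other arrivals to $Q$ shows that $\opt\ge n\bigl(1+\frac1c\int_\delta^1g\dd x-o(1)\bigr)$.

By the Glivenko--Cantelli theorem, with probability $1-o(1)$ at least $(s-\delta)n$ vertices of $Q$ have rank at most $s$, for all $s\in[0,1]$. Assume this event; its complement contributes $o(n)$ to $\mathbb{E}[\alg]$.

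Consider a moment at which $v_i$ is being assigned to $z$, and let $rn$ be the total amount of arrivals assigned to $z$ so far. Less than $i-rn=(t_i-r-\delta)n$ has been assigned to $Q$. Hence some vertex of $Q$ with rank at most $t_i-r\in[0,1)$ has budget left. As the algorithm chooses $z$,
\[
\frac{g(t_i)}c\,f(y_z)\ge f(t_i-r)\ge g(t_i-r)\ge g(t_i)+(1-a)r.
\]
Dividing by $g(t_i)\in(0,a]$ gives $f(y_z)/c\ge1+(1-a)r/a$. So $z$ receives a total amount of at most $\frac{an}{(1-a)c}(f(y_z)-c)^+$, at bids of at most $a/c$. The set $Q$ yields at most $n$. Therefore
\[
\mathbb{E}[\alg]\le n\left(1+\frac{a^2}{(1-a)c^2}\int_0^1(f-c)^+\dd x+o(1)\right).
\]
Finally, $f\ge g$ and $g(x)\le a-(1-a)x$ imply
\[
\int_0^1(f-c)^+\dd x\le\int_0^1(g-c)^+\dd x+\eta\le\frac{(a-c)^2}{2(1-a)}+\eta.
\]
Divide by $\opt$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\subsection{Canonical Perturbation Function}

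For $f(x)=1-e^{x-1}$, apply Lemma~\ref{lem:adwords} with $a=1-1/e$, $\eta=0$, and $c=0.56$. Here $\int_0^1g\dd x=1/e$, so the competitive ratio is at most
\[
\frac{0.56+1.94\cdot0.0071}{0.56+0.367}<0.619.
\]

\subsection{General Perturbation Functions}

Suppose that \prank{} with some $f$ is $0.631$-competitive for fractional AdWords, and hence on vertex-weighted instances. By Corollary~\ref{cor:squeeze}, the function $\lambda f$ satisfies the hypotheses of Lemma~\ref{lem:adwords} with $a=0.631$ and $\eta=0.369e-1<0.0031$. Moreover, $\int_0^1g\dd x=1-0.369(e-1)>0.365$. With $c=0.56$, the competitive ratio is at most
\[
\frac{0.56+1.93\cdot(0.0069+0.0031)}{0.56+0.365}<0.627.
\]
This contradiction completes the proof of Theorem~\ref{thm:adwords}.\qed

\begin{thebibliography}{99}

\bibitem{AGKM}
G.~Aggarwal, G.~Goel, C.~Karande, and A.~Mehta.
Online vertex-weighted bipartite matching and single-bid budgeted allocations.
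In \emph{SODA}, 2011.

\bibitem{DJK}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, 2013.

\bibitem{HK}
Z.~Huang and A.~Kim.
Welfare maximization with production costs: A primal dual approach.
arXiv:1411.4384, 2014.

\bibitem{KP}
B.~Kalyanasundaram and K.~Pruhs.
An optimal deterministic algorithm for online $b$-matching.
\emph{Theoretical Computer Science}, 233:319--325, 2000.

\bibitem{KVV}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem{LTXZZ}
J.~Liang, Z.~G. Tang, Y.~E. Xu, Y.~Zhang, and R.~Zhou.
On the perturbation function of Ranking and Balance for weighted online bipartite matching.
In \emph{ESA}, 2023. arXiv:2210.10370.

\bibitem{MSVV}
A.~Mehta, A.~Saberi, U.~V. Vazirani, and V.~V. Vazirani.
AdWords and generalized online matching.
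\emph{Journal of the ACM}, 54(5), 2007.

\bibitem{MMMP}
G.~Montanari, N.~Merlis, S.~Mauras, and V.~Perchet.
A short proof of the $1-1/e$ performance of RANKING on the complete upper triangular instance.
arXiv:2611.22923, 2026.

\bibitem{TSLWT}
X.~Tan, B.~Sun, A.~Leon-Garcia, Y.~Wu, and D.~H.~K. Tsang.
Mechanism design for online resource allocation: A unified approach.
arXiv:2004.09640, 2020.

\bibitem{Udw21}
R.~Udwani.
Adwords with unknown budgets and beyond.
arXiv:2110.00504, 2021.

\bibitem{Udw26}
R.~Udwani.
Online matching with arbitrary stochastic rewards.
arXiv:2611.03598, 2026.

\bibitem{Vaz}
V.~V. Vazirani.
Towards a practical, budget-oblivious algorithm for the Adwords problem under small bids.
arXiv:2107.10777, 2021.

\end{thebibliography}

\end{document}
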